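\documentclass[11pt,letterpaper]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}

\begin{document}

\title{A gap in the growth of direct powers of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the $n$-th direct power of a finitely generated group without non-trivial finite quotients is generated by $O(\sqrt{\log n})$ elements. Hence no finitely generated group has a growth sequence whose order lies strictly between $\sqrt{\log n}$ and $\log n$.
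\end{abstract}

\section{Introduction}

Throughout the article, $d(G)$ is the least number of generators of a group $G$, and logarithms are taken in base $2$.
The \emph{growth sequence} of a finitely generated group $G$ records the numbers $d(G^n)$, where $G^n$ is the direct product of $n$ copies of $G$.
For finite groups its study goes back to Hall \cite{Hal} and Wiegold \cite{Wie}.
If $G$ is not perfect, the sequence grows linearly.
If $G$ is perfect, Wiegold and Wilson \cite{WW} proved that it is $O(\log n)$, and any non-trivial finite quotient of $G$ provides a matching lower bound.
Thus the order of growth is known unless $G$ has no non-trivial finite quotient.

\medskip
The growth sequence of a finitely generated infinite simple group is bounded \cite{WW}.
For other groups without finite quotients the situation is much less clear, and the following problem is long-standing.
\emph{Which orders of growth, if any, occur strictly between constant and logarithmic?}
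We refer to \cite{SW,QR,KKS} for its history and for its analogues for other algebraic structures.
It is tied to a conjecture of Wise, according to which $d(G^n)$ tends to infinity for every non-trivial hyperbolic group $G$, see \cite[Section~1]{Bes} and \cite{Wis}.
This conjecture is obvious for residually finite groups.
However, as a consequence of \cite{OAI,KW}, non-trivial hyperbolic groups with no non-trivial finite quotient are now known to exist, see \cite[Section~1]{ST}.

\medskip
To our knowledge, no estimate of the form $O((\log n)^{1-\varepsilon})$ with $\varepsilon>0$ was available for arbitrary groups without finite quotients.
Our main result gives one with $\varepsilon = 1/2$.
Recall that the \emph{weight} $w(G)\leq d(G)$ is the least number of elements whose normal closure is $G$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property.
Let $G$ be a non-trivial finitely generated group with no non-trivial finite quotient, and put $k=d(G)$ and $w=w(G)$.
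Then for every $n\geq 2$,
\[
	d(G^n)\leq k + Cw\log k + C\sqrt{w\log n}.
\]
\end{thm}

This rules out the upper part of the range in the above problem.
For example, neither $\log n/\log\log n$ nor $(\log n)^\alpha$ with $1/2<\alpha<1$ is the order of a growth sequence.

\begin{cor}\label{gap}
Every finitely generated group $G$ satisfies exactly one of the following.
\begin{enumerate}
	\item $G$ is not perfect, and $d(G^n)=\Theta(n)$.
	\item $G$ is perfect and has a non-trivial finite quotient, and $d(G^n)=\Theta(\log n)$.
	\item $G$ has no non-trivial finite quotient, and $d(G^n)=O(\sqrt{\log n})$.
\end{enumerate}
\end{cor}

\begin{cor}\label{hyp}
Some non-trivial torsion-free hyperbolic group $G$ satisfies $d(G^n)=O(\sqrt{\log n})$.
\end{cor}

The same bound holds for finitely generated rings with identity that have no non-zero finite quotient (Corollary~\ref{rings}).
We stress that our results fall short of a full solution of the problem.
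We do not decide whether the growth sequence in the third case is always bounded, and Wise's conjecture remains open.

\medskip
The proof has two ingredients, both of which may be useful elsewhere.
Up to an additive constant, generating $G^n$ with $m$ elements amounts to finding $n$ points of $G^m$ that remain pairwise distinct in every simple quotient of $G$.
Random points cannot be expected to do this, since $G$ may have a great many simple quotients.
We ask for less, namely that no simple quotient sends more than $t$ of the points to the same place.
In Section~\ref{sec: halving} we show that $t$ can be halved at the cost of $w$ additional coordinates, \emph{whatever the value of $n$}.
Thus it suffices to keep $m+w\log t$ small.

To that end we construct in Section~\ref{sec: lists} a list of polynomially many words (in terms of a parameter $D$) such that no element of an infinite quotient is represented by more than a fraction $1/D$ of the list.
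Since the list is short, the simple quotients of $G$ induce few partitions on it.
Drawing coordinates at random from the list then achieves $m=O(\log n/\log D)$ and $\log t=O(\log D)$.
The theorem follows by taking $\log D$ of order $\sqrt{\log n}$.

\section{A short review of perfect groups}
\label{sec: perfect}

In this section and the next one, $G$ is a non-trivial finitely generated perfect group.
The facts collected here are standard, compare with \cite{WW}. We include their short proofs.

\paragraph{Simple quotients.}
We write $\M$ for the set of maximal normal subgroups of $G$.
Given a normal subgroup $K$ of $G$, we let
\[
	V(K)=\{M\in\M \mid K\leq M\}.
\]
Subsets of $\M$ of this form are called \emph{closed}.
As $G$ is finitely generated, $V(K)$ is empty if and only if $K=G$.

\begin{lem}\label{separation}
A finite union of closed sets is closed.
If $A$ and $B$ are disjoint closed sets and $g\in G$, then there is $v\in G$ such that $v\in M$ for every $M\in A$, and $vM=gM$ for every $M\in B$.
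\end{lem}

\begin{proof}
Let $K$ and $L$ be normal subgroups of $G$.
If $M\in\M$ contains neither of them, then both map onto the simple group $G/M$.
This group is perfect, so $[K,L]$, and a fortiori $K\cap L$, also maps onto it.
Hence $V(K\cap L)=V(K)\cup V(L)$, which proves the first claim.

If $A=V(K)$ and $B=V(L)$ are disjoint, then $V(KL)=A\cap B$ is empty, that is $KL=G$.
It is enough to write $g=vl$ with $v\in K$ and $l\in L$.
\end{proof}

\paragraph{Families.}
A \emph{family of size $n$ and width $m$} is a sequence $u=(u_1,\dots,u_n)$ of points of $G^m$.
We write $u_a=(u_{a,1},\dots,u_{a,m})$, and we allow $m=0$.

\begin{defn}
Let $u$ be a family and $M\in\M$.
Two indices $a,b\in\{1,\dots,n\}$ are \emph{$M$-equivalent} if $u_a$ and $u_b$ have the same image in $(G/M)^m$.
The \emph{multiplicity} of $u$ is the largest cardinality of an $M$-equivalence class, where $M$ runs over $\M$.
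\end{defn}

\begin{lem}\label{generation}
If there is a family of size $n$, width $m$ and multiplicity $1$, then $d(G^n)\leq d(G)+m$.
Conversely, there is such a family with $m=d(G^n)$.
\end{lem}

\begin{proof}
Let $u$ be a family as in the statement.
Denote by $H$ the subgroup of $G^n$ generated by the diagonal copy of $G$ and the $m$ elements $h_j=(u_{1,j},\dots,u_{n,j})$.
Fix an index $a$ and let $p\colon H\to G$ be the projection on the $a$-th factor, which is onto.
For $b\neq a$, let $H_b$ be the kernel of the projection of $H$ on the $b$-th factor.
Multiplying $h_j$ by a diagonal element, we see that the normal subgroup $p(H_b)$ of $G$ contains $u_{a,j}u_{b,j}^{-1}$ for every $j$.
Since $u$ has multiplicity $1$, no $M\in\M$ contains $p(H_b)$, hence $p(H_b)=G$.

If two normal subgroups of $H$ are mapped onto $G$ by $p$, then so is their intersection, because it contains their commutator and $G$ is perfect.
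Thus $\bigcap_{b\neq a}H_b$ is mapped onto $G$.
In other words, $H$ contains the $a$-th factor of $G^n$.
This holds for every $a$, so $H=G^n$.

Conversely, let $h_1,\dots,h_m$ generate $G^n$ and define $u_{a,j}$ as the $a$-th coordinate of $h_j$.
If two distinct indices were $M$-equivalent, the image of the corresponding surjection $G^n\to (G/M)^2$ would lie in the diagonal, which is absurd.
\end{proof}

\section{Halving the multiplicity}
\label{sec: halving}

We keep the notation of the previous section and put $w=w(G)$.
The next statement is the key step of the proof.
Note that the size of the family plays no role in it.

\begin{prop}\label{halving}
Let $t\geq 1$ be an integer.
If there is a family of size $n$, width $m$ and multiplicity at most $2t$, then there is a family of size $n$, width $m+w$ and multiplicity at most $t$.
\end{prop}

\begin{proof}
Let $u$ be the given family.
The $M$-equivalence relation below always refers to $u$.
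For each index $a$ we define two subsets of $\M$:
\begin{align*}
	A_a&=\{M\in\M \mid \text{at least $t$ indices $b>a$ are $M$-equivalent to $a$}\},\\
	B_a&=\{M\in\M \mid \text{at least $t$ indices $b<a$ are $M$-equivalent to $a$}\}.
\end{align*}
Given a set of indices $S$, let $K_{a,S}$ be the normal closure in $G$ of the elements $u_{a,j}u_{b,j}^{-1}$, where $b\in S$ and $1\leq j\leq m$.
Then $A_a$ is the union of the sets $V(K_{a,S})$ over all $t$-element subsets $S$ of $\{a+1,\dots,n\}$.
By Lemma~\ref{separation} it is closed (possibly empty), and so is $B_a$ for the same reason.
Moreover $A_a$ and $B_a$ are disjoint.
Indeed, if $M$ belonged to both, the $M$-equivalence class of $a$ would contain at least $2t+1$ indices.

\medskip
Fix elements $g_1,\dots,g_w$ whose normal closure is $G$.
Applying Lemma~\ref{separation} for every index $a$ and every $i\in\{1,\dots,w\}$, we get $v_{a,i}\in G$ such that
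\begin{equation}\label{eqn: prescribed}
	v_{a,i}M=M \ \text{ if } M\in A_a,
	\qquad\text{and}\qquad
	v_{a,i}M=g_iM \ \text{ if } M\in B_a.
\end{equation}
We claim that the family of width $m+w$ given by $u'_a=(u_a,v_{a,1},\dots,v_{a,w})$ has multiplicity at most $t$.

Assume on the contrary that, for some $M\in\M$ and some indices $a_0<a_1<\dots<a_t$, the points $u'_{a_0},\dots,u'_{a_t}$ have the same image in $(G/M)^{m+w}$.
In particular these indices are $M$-equivalent.
Hence $M$ belongs to $A_{a_0}$ and to $B_{a_t}$.
It follows from (\ref{eqn: prescribed}) that for every $i$,
\[
	g_iM=v_{a_t,i}M=v_{a_0,i}M=M.
\]
Thus $M$ contains $g_1,\dots,g_w$, a contradiction.
\end{proof}

Iterating the proposition and applying Lemma~\ref{generation}, we obtain the following.

\begin{cor}\label{bound}
If there is a family of size $n$, width $m$ and multiplicity at most $t$, then
\[
	d(G^n)\leq d(G)+m+w\lceil\log t\rceil.
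\]
\end{cor}

\begin{rem}\label{rem: log}
The family of size $n$ and width $0$ has multiplicity $n$.
Hence $d(G^n)\leq d(G)+w\lceil \log n\rceil$, which recovers the logarithmic estimate of \cite{WW}.
Corollary~\ref{bound} also reformulates the remaining part of the problem: the growth sequence of $G$ is bounded if and only if there are arbitrarily large families of bounded width and \emph{bounded} multiplicity.
\end{rem}

\section{Lists of words that spread in every infinite quotient}
\label{sec: lists}

Let $F$ be the free group on $x_1,\dots,x_k$, where $k\geq 1$.
By a \emph{list} we mean a non-empty finite sequence of elements of $F$, repetitions being allowed.
The goal of this section is the following statement.

\begin{prop}\label{spread}
There is an absolute constant $C_0$ with the following property.
For all integers $k\geq1$ and $D\geq 2$, there is a list $(y_1,\dots,y_N)$ with $N\leq (kD)^{C_0}$ such that every left coset of every infinite index subgroup of $F$ contains $y_i$ for at most $N/D$ indices $i$.
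\end{prop}

The point is the polynomial bound on $N$.
Listing all trajectories of a random walk on $F$ would take exponentially many terms, because about $D^2$ steps are needed to spread that well in $\mathbb Z$.
We shorten the list by \emph{derandomized squaring}.
This operation is due to Rozenman and Vadhan \cite{RV}, and is closely related to \cite{INW,Rei}.
Hoza, Pyne and Vadhan \cite{HPV} showed that it can be analyzed with no bound on the number of vertices of the underlying graph.
We use a variant of the analysis that keeps track of $\ell^1$-norms, so as to apply to infinite graphs without spectral gap.

\paragraph{Mixing lists.}
Let $X$ be an infinite set with a transitive action of $F$.
We denote by $\pi$ the corresponding representation on $\ell^2(X,\mathbb R)$.
To a list $U=(y_1,\dots,y_N)$ we associate the operator
\[
	W_U=\frac1N\sum_{i=1}^N\pi(y_i).
\]
It preserves finitely supported functions, and it increases neither the $\ell^1$-norm nor the $\ell^2$-norm.

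\begin{defn}
Let $\alpha\in[0,1]$ and $\beta\geq 0$.
The list $U$ is \emph{$(\alpha,\beta)$-mixing} if for every infinite transitive $F$-set $X$ and every finitely supported function $f\colon X\to\mathbb R$,
\[
	\norm{W_Uf}2\leq\alpha\norm f2+\beta\norm f1.
\]
\end{defn}

This property persists when $\alpha$ or $\beta$ is increased.
We start from the list $U_0$ of length $4k^2$ in which the identity appears $2k^2$ times and each of $x_1^{\pm1},\dots,x_k^{\pm1}$ appears $k$ times.
The next lemma is a form of the classical Nash inequality for infinite graphs, see for instance \cite[Section~14]{Woe}.

\begin{lem}\label{nash}
For every $\gamma\in(0,1)$, the list $U_0$ is $\bigl(1-\gamma,\,(32k)^{1/4}\gamma^{5/4}\bigr)$-mixing.
\end{lem}

\begin{proof}
Let $f\neq 0$ be a finitely supported function on $X$.
We put $W=W_{U_0}$ and
\[
	r=\frac{\norm f2}{\norm f1},\qquad E=\sum_{i=1}^k\norm{\pi(x_i)f-f}2^2.
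\]
The operator $W$ is self-adjoint and $0\leq W\leq 1$.
Therefore
\begin{equation}\label{eqn: dirichlet}
	\norm{Wf}2^2\leq\langle Wf,f\rangle=\norm f2^2-\frac E{4k}.
\end{equation}
The Schreier graph of $X$ is infinite, connected and locally finite.
So it contains an infinite injective path $z_0,z_1,\dots$ starting at a point where $|f|$ is maximal.
Since $f$ vanishes far along this path, the Cauchy--Schwarz inequality yields
\[
	\norm f\infty^2\leq\sum_{j\geq0}|f(z_j)-f(z_{j+1})|\,\bigl(|f(z_j)|+|f(z_{j+1})|\bigr)\leq 2\sqrt E\,\norm f2.
\]
On the other hand $\norm f2^4\leq\norm f\infty^2\norm f1^2$.
Hence $E\geq r^4\norm f2^2/4$.
Combined with (\ref{eqn: dirichlet}), this gives
\[
	\norm{Wf}2\leq\left(1-\frac{r^4}{32k}\right)\norm f2.
\]
If $r^4\geq 32k\gamma$, we get $\norm{Wf}2\leq(1-\gamma)\norm f2$.
Otherwise
\[
	\norm{Wf}2\leq\norm f2=(1-\gamma)\norm f2+\gamma r\norm f1,
\]
with $\gamma r\leq(32k)^{1/4}\gamma^{5/4}$.
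\end{proof}

\paragraph{Derandomized squaring.}
We need the expander graphs of Margulis and Gabber--Galil, in the following form.

\begin{thm}[{see \cite[Theorem~8.2]{HLW}}]\label{expander}
Let $N$ be a perfect square.
There is a symmetric $N\times N$ matrix $A$ with non-negative integer entries and row sums $8$, whose restriction to the orthogonal complement of the constant vectors has norm at most $5\sqrt2$.
\end{thm}

\begin{lem}\label{squaring}
Let $U$ be an $(\alpha,\beta)$-mixing list whose length $N$ is a perfect square.
Let $s\geq1$ be an integer and $\lambda=(25/32)^s$.
Then there is a list of length $64^sN$ which is $\bigl((1-\lambda)\alpha^2+\lambda,\,2\beta\bigr)$-mixing.
\end{lem}

\begin{proof}
Write $U=(y_1,\dots,y_N)$ and let $A$ be given by Theorem~\ref{expander}.
We form a list $U'$ in which, for every pair $(i,j)$, the product $y_iy_j$ is entered $(A^{2s})_{ij}$ times.
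Its length is $64^sN$.

The matrix $P=(A/8)^{2s}$ fixes the constant vectors and has norm at most $\lambda$ on their orthogonal complement.
Thus $P=(1-\lambda)J+\lambda Q$, where all entries of $J$ equal $1/N$, and $Q$ has operator norm at most $1$.
Consequently
\[
	W_{U'}=\frac1N\sum_{i,j}P_{ij}\,\pi(y_i)\pi(y_j)=(1-\lambda)W_U^2+\lambda T,
\]
where $T=\frac1N\sum_{i,j}Q_{ij}\,\pi(y_i)\pi(y_j)$.
For all $f,h\in\ell^2(X,\mathbb R)$ we have
\[
	|\langle Tf,h\rangle|
	=\frac1N\Bigl|\sum_{i,j}Q_{ij}\bigl\langle\pi(y_j)f,\pi(y_i)^{-1}h\bigr\rangle\Bigr|
	\leq\norm f2\norm h2,
\]
because $Q\otimes 1$ has norm at most $1$ on $\ell^2(X,\mathbb R)^N$.
Hence $T$ has norm at most $1$.
Finally, if $f$ is finitely supported, then
\[
	\norm{W_U^2f}2\leq\alpha\norm{W_Uf}2+\beta\norm{W_Uf}1\leq\alpha^2\norm f2+2\beta\norm f1.
\]
The result follows.
\end{proof}

Observe that $4k^2$ and $64^s$ are perfect squares.
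So Lemma~\ref{squaring} can be applied repeatedly, starting from $U_0$.

\begin{proof}[Proof of Proposition~\ref{spread}]
We first bring $\alpha$ down to $9/10$, and then make it small.
All implicit constants are absolute.

\medskip
Let $j\geq 1$ be an integer whose value is fixed below.
Since $(25/32)^{12}\leq1/19$, Lemma~\ref{squaring} with $s=12$ turns a $(1-\gamma,\beta)$-mixing list with $\gamma\leq1/10$ into a $(1-\tfrac95\gamma,2\beta)$-mixing list.
Indeed, in this situation
\[
	1-\bigl((1-\lambda)(1-\gamma)^2+\lambda\bigr)=(1-\lambda)(2-\gamma)\gamma\geq\frac{18}{19}\cdot\frac{19}{10}\,\gamma=\frac95\,\gamma.
\]
We apply Lemma~\ref{nash} with $\gamma=\frac1{10}(5/9)^j$ and perform this operation $j$ times.
The resulting list has length $4k^2\cdot64^{12j}$.
It is $(9/10,\beta_0)$-mixing, where
\[
	\beta_0=2^j(32k)^{1/4}\,10^{-5/4}\,(5/9)^{5j/4}\leq k\,(24/25)^j.
\]
Here we used that $(5/9)^5\leq(12/25)^4$.

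\medskip
For $i\geq 0$, we now put
\[
	\alpha_i=(9/10)^{(3/2)^i}\qquad\text{and}\qquad s_i=13+\bigl\lceil(3/2)^{i+1}\bigr\rceil.
\]
As $(25/32)^{13}\leq1/20$ and $25/32\leq9/10$, we have $(25/32)^{s_i}\leq\alpha_{i+1}/20$.
In addition $\alpha_i^2=\alpha_{i+1}\sqrt{\alpha_i}\leq\frac{19}{20}\alpha_{i+1}$.
Therefore Lemma~\ref{squaring} with $s=s_i$ turns an $(\alpha_i,\beta)$-mixing list into an $(\alpha_{i+1},2\beta)$-mixing list.

Let $\ell$ be the least integer such that $\alpha_\ell\leq1/(2D)$.
Then $(3/2)^\ell=O(\log D)$, whence $s_0+\dots+s_{\ell-1}=O(\log D)$.
We choose for $j$ the least integer such that $2^\ell k(24/25)^j\leq1/(2D)$.
It satisfies $j=O(\log(kD))$.
After $\ell$ further applications of Lemma~\ref{squaring} we obtain a $\bigl(\frac1{2D},\frac1{2D}\bigr)$-mixing list $U=(y_1,\dots,y_N)$, with
\[
	\log N=\log(4k^2)+6\,(12j+s_0+\dots+s_{\ell-1})=O(\log(kD)).
\]

\medskip
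Let $H$ be an infinite index subgroup of $F$.
We take $X=F/H$ and let $f$ be the indicator function of the point $H$.
The value of $W_Uf$ at a coset is the proportion of indices $i$ such that $y_i$ lies in this coset.
It is at most $\norm{W_Uf}2\leq1/D$.
\end{proof}

\section{Proof of the main theorem}

A group with no non-trivial finite quotient is perfect as soon as it is finitely generated, so Sections~\ref{sec: perfect} and \ref{sec: halving} apply to it.
We first produce families of moderate multiplicity.

\begin{lem}\label{random}
Let $G$ be a non-trivial $k$-generated group with no non-trivial finite quotient.
For all integers $n,D\geq2$, there is a family of size $n$ and multiplicity at most $(kD)^{2C_0}$ whose width is
\[
	m=\left\lceil\frac{2\log n+2}{\log D}\right\rceil.
\]
\end{lem}

\begin{proof}
Fix a surjection $F\to G$ and let $(z_1,\dots,z_N)$ be the image in $G$ of the list given by Proposition~\ref{spread}.
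Let $\mathcal E$ be the set of equivalence relations on $\{1,\dots,N\}$ all of whose classes have at most $N/D$ elements.
It has cardinality at most $N^N$.
For every $M\in\M$ the group $G/M$ is infinite.
Hence the relation defined by $z_iM=z_{i'}M$ belongs to $\mathcal E$.

Choose numbers $i(a,j)\in\{1,\dots,N\}$, for $1\leq a\leq n$ and $1\leq j\leq m$, uniformly and independently at random.
We consider the family given by $u_{a,j}=z_{i(a,j)}$ and put $t=N^2$.
If its multiplicity exceeds $t$, then there exist a relation in $\mathcal E$ and a set $S$ of $t+1$ indices with the following property: for each $j$, the numbers $i(a,j)$ with $a\in S$ lie in a single class.
For a given relation and a given $S$, this event has probability at most $D^{-mt}\leq(4n^2)^{-t}$.
There are at most $n^{t+1}\leq n^{2t}$ choices for $S$.
Thus the multiplicity exceeds $t$ with probability at most
\[
	N^N\,4^{-N^2}<1.
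\]
Consequently some choice gives a family of multiplicity at most $N^2\leq(kD)^{2C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ be the power of $2$ defined by
\[
	\log D=\left\lceil\sqrt{(\log n)/w}\,\right\rceil.
\]
Since $\log n\geq1$, the family provided by Lemma~\ref{random} has width at most $4\sqrt{w\log n}+1$.
By Corollary~\ref{bound},
\begin{align*}
	d(G^n)&\leq k+4\sqrt{w\log n}+1+w\bigl(2C_0\log(kD)+1\bigr)\\
	&\leq k+(2C_0+4)\sqrt{w\log n}+2C_0\,w\log k+(2C_0+2)\,w.
\end{align*}
As $G$ is perfect and non-trivial, we have $k\geq2$.
Hence the theorem holds with $C=4C_0+4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
If $G$ is not perfect, it maps onto a group of prime order, so $n\leq d(G^n)\leq n\,d(G)$.
Assume that $G$ is perfect and that $G/M$ has finite order $q$ for some $M\in\M$.
A family of width $m$ and multiplicity $1$ has size at most $q^m$.
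Hence $d(G^n)\geq\log n/\log q$ by Lemma~\ref{generation}, while the upper bound is given by Remark~\ref{rem: log}.
The last case is Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
By \cite[Section~1]{ST}, which builds on \cite{OAI,KW}, there is a non-trivial torsion-free hyperbolic group with no non-trivial sofic quotient.
Finite groups are sofic, so Theorem~\ref{main} applies to this group.
\end{proof}

We conclude with the analogous statement for rings, whose growth sequences are studied in \cite{QR}.

\begin{cor}\label{rings}
Let $R$ be a finitely generated associative ring with identity which has no non-zero finite quotient.
Then the ring $R^n$ is generated by $O(\sqrt{\log n})$ elements.
\end{cor}

\begin{proof}
We may assume that $R\neq0$.
Let $G=E_3(R)$ be the group generated by the elementary $3\times3$ matrices $e_{ij}(r)$.
They satisfy $e_{ij}(r)e_{ij}(r')=e_{ij}(r+r')$ and $[e_{ij}(r),e_{jl}(r')]=e_{il}(rr')$ for pairwise distinct $i,j,l$.
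In particular $G$ is finitely generated.

Let $K$ be a finite index normal subgroup of $G$.
The set $I_{ij}=\{r\in R\mid e_{ij}(r)\in K\}$ is a finite index additive subgroup of $R$.
The commutator relations give $I_{ij}R\subset I_{il}$ and $RI_{ij}\subset I_{lj}$.
It follows that the six sets $I_{ij}$ coincide and form a two-sided ideal.
By assumption this ideal is $R$, so $K=G$.

According to Theorem~\ref{main}, the group $G^n=E_3(R^n)$ is generated by $O(\sqrt{\log n})$ matrices.
The entries of these matrices and of their inverses generate a subring that contains the entries of every element of $E_3(R^n)$.
This subring is therefore $R^n$.
\end{proof}

\end{document}
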